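\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{exam}[theorem]{Example}

\newcommand{\A}{\mathcal A}
\newcommand{\Ly}{\mathcal L}
\newcommand{\Pn}{\mathbb P_n}
\newcommand{\Pnt}{\tilde{\mathbb P}_n}
\newcommand{\E}{\mathbb E}
\renewcommand{\qedsymbol}{\rule{0.25cm}{0.25cm}}

\title[Standard right factor: a short proof]{A short proof of the limit
law for the standard right factor of a Lyndon word}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{68R15, 60C05, 60F05}
\keywords{random word, Lyndon word, standard right factor, rotation,
total variation}

\begin{document}

\begin{abstract}
Choose a Lyndon word of length $n$ uniformly at random over an alphabet
of $q$ letters. Marchand and Zohoorian Azad showed that the proportion of
the word occupied by its standard right factor has the limit law
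$$\mu(dx)=\frac1q\,\delta_1(dx)+\frac{q-1}q\,\mathbf 1_{[0,1)}(x)\,dx .$$
We give a short elementary proof, in which a random word is cut in the
middle and its two halves are rotated separately. It yields the
convergence of all moments and an estimate in total variation, and it
also applies to letters with unequal probabilities.
\end{abstract}

\maketitle

\section{Introduction}
\label{intro}

Let $\A$ be a totally ordered alphabet with $q\ge2$ letters, the smallest
of which is $a$. Words are compared lexicographically, a word being larger
than its proper prefixes. A suffix of $w$ is \emph{proper} if it is neither
empty nor equal to $w$, and a nonempty word $w$ is a \emph{Lyndon word} if
$w<s$ for all its proper suffixes $s$. We write $\Ly_n$ for the set of
Lyndon words in $\A^n$.

For $n\ge2$ and $w\in\Ly_n$, let $v$ be the smallest proper suffix of $w$.
Then $w=uv$ is the \emph{standard factorization} of $w$, and $v$ is its
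\emph{standard right factor}; the letters $u$ and $v$ keep this meaning
throughout. Iterating this factorization produces the Lyndon basis of the
free Lie algebra (see Lothaire~\cite{Lothaire}), so it is natural to ask
where a typical Lyndon word is split.

Let $R_n=|v|$, seen as a random variable under the uniform probability
$\Pnt$ on $\Ly_n$. For $q=2$, Bassino, Cl\'ement and Nicaud~\cite{BCN}
found that $\E(R_n)\sim 3n/4$. Marchand and Zohoorian Azad~\cite{MZ}
determined the limit law of $R_n/n$ for every $q$, and Zohoorian Azad and
Chassaing~\cite{ZC} extended it to letters with unequal probabilities. Our
purpose is to give a simpler proof of the theorem of~\cite{MZ}, which is
the first assertion below.

\begin{theorem}
\label{main}
As $n\to\infty$, $R_n/n$ converges in distribution, and with all its
moments, to
$$\mu(dx)=\frac1q\,\delta_1(dx)+\frac{q-1}q\,\mathbf 1_{[0,1)}(x)\,dx .$$
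More precisely, for every $\varepsilon\in(0,1/2)$,
\begin{equation}
\label{TV}
\sum_{k=1}^{n-1}\left|\,\Pnt(R_n=k)-\frac1q\,\mathbf 1_{\{k=n-1\}}
-\frac{q-1}{q}\cdot\frac1{n-1}\right|=O\big(n^{\varepsilon-1/2}\big).
\end{equation}
\end{theorem}

\noindent\textbf{Remark.} The proofs in \cite{MZ,ZC} cut the word into many
blocks, at places determined by its runs, and shuffle these blocks. They
must therefore control the number of runs, the lengths of the blocks, and
the number and spacing of the long blocks, before locating the shuffled
blocks by an $L^2$ coupling. We make a single cut, at a place that does not
depend on the word, and need none of these steps. To our knowledge, the
total variation estimate~\eqref{TV} is new.

\medskip
In section~\ref{rotations}, we identify $R_n$ with the cyclic distance
between the starting points of the two smallest rotations of a random word.
Section~\ref{runs} separates two cases:
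\begin{itemize}
\item $u=a$, which has probability close to $1/q$ and gives the atom
of~$\mu$;
\item $u\ne a$, where no single value of $R_n$ carries much mass.
\end{itemize}
The main step is in section~\ref{halves}. When the two halves of the word
are rotated, the two starting points just follow their letters, except with
probability $O(\log n/n)$. Hence all the ways of placing one starting point
in each half are about equally likely. Every distance $1,\dots,n-1$ is
realized by such a placement, so the law of $R_n$ is nearly flat away from
the ends of its range. We find the height of the flat part from the total
mass in section~\ref{limit}, and we treat unequal probabilities in
section~\ref{general}.

Several ingredients are taken from \cite{MZ}: the passage from words to
Lyndon words by rotation, the distinction between the two cases above (see
also \cite{BCN}), the use of runs of $a$ slightly shorter than $\log_qn$,
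and the use of factors of length $3\log_qn$ to avoid ties. The principle
that uniformity should come from invariance under a rearrangement is also
that of \cite{MZ,ZC}, and Zohoorian Azad~\cite{Z} used cyclic shifts of the
whole word to locate a single block of given rank. What is new here is the
argument of section~\ref{halves}.

Throughout, $q$ and $\varepsilon\in(0,1/2)$ are fixed and $n$ is large.
The implied constants depend only on $q$ and $\varepsilon$.

\section{Random words and their two smallest rotations}
\label{rotations}

Let $\Pn$ be the uniform probability on $\A^n$. The positions $1,\dots,n$
of a word $x\in\A^n$ are read modulo $n$. The \emph{rotation of $x$ at $i$}
is $x_ix_{i+1}\cdots x_{i+n-1}$, and $x$ is \emph{primitive} if its $n$
rotations are distinct. The only result we quote is the equivalence of the
two usual definitions of Lyndon words \cite[Section~5.1]{Lothaire}:
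\emph{a word is a Lyndon word if and only if it is primitive and is the
smallest of its rotations.}

The first lemma is a case of the well-known fact that the suffixes and the
rotations of a Lyndon word are sorted in the same order.

\begin{lemma}[Second smallest rotation]
\label{second}
The second smallest rotation of a Lyndon word $w=uv$ is $vu$.
\end{lemma}

\begin{proof}
A rotation other than $w$ and $vu$ has the form $sp$, where $w=ps$ and $s$
is a proper suffix with $v<s$. If $v$ is not a prefix of $s$, then $vu<sp$
at once. Otherwise $s=vt$, where $t$ is a proper suffix of $w$ and
$|t|<|u|$. The inequality $w<t$ is then decided at one of the first $|t|$
letters of $w$. These letters belong to $u$, so $vu<vtp=sp$.
\end{proof}

\begin{defi}
For a primitive word $x$, let $I(x)$ and $J(x)$ be the positions of its
smallest and second smallest rotations. Events involving $I$ or $J$ are
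understood to contain only primitive words. We set
$$\pi(i,j)=\Pn(I=i,\ J=j)\qquad\text{and}\qquad\lambda_n=\Pn(\Ly_n).$$
\end{defi}

\begin{exam}
For $x=abbaaba$ we have $I=4$ and $J=7$. The rotation at $4$ is the Lyndon
word $aab\cdot aabb$, whose standard right factor has length
$4\equiv I-J\pmod 7$.
\end{exam}

The rotation of $x$ at a fixed position $i$ has law $\Pn$, and $I=i$ means
that this rotation is a Lyndon word $uv$. In that case
$J\equiv i+|u|\equiv i-|v|\pmod n$, by lemma~\ref{second}. We thus have the
exact formulas
\begin{equation}
\label{exact}
\pi(i,j)=\lambda_n\,\Pnt(R_n\equiv i-j \bmod n),\qquad
\Pn(I=i)=\Pn(J=j)=\lambda_n\le\frac1n .
\end{equation}

\begin{defi}[Windows and good words]
Let $\ell=\lceil3\log_qn\rceil$. The window of $x$ at $i$ is
$x_ix_{i+1}\cdots x_{i+\ell-1}$. A word is good if its $n$ windows are
distinct.
\end{defi}

A good word is primitive, and $I$ and $J$ are then the positions of its
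smallest and second smallest windows.

\begin{lemma}[Most words are good]
\label{good}
We have $\Pn(x\text{ is not good})\le 1/n$. Consequently
$1-1/n\le n\lambda_n\le1$, and in particular $\lambda_n\ge1/(2n)$.
\end{lemma}

\begin{proof}
Up to a rotation, two given positions are $1$ and $1+d$, with
$1\le d\le n/2$, so that $d+\ell\le n$. Their windows agree when
$x_{d+t}=x_t$ for $1\le t\le\ell$. Revealing the letters from left to right
shows that this has probability $q^{-\ell}\le n^{-3}$. There are fewer than
$n^2$ pairs of positions, which gives the first claim. The second follows
because $n\lambda_n$ is the probability that $x$ is primitive.
\end{proof}

\section{Runs of the smallest letter}
\label{runs}

We use two immediate facts. A Lyndon word of length at least $2$ does not
end with $a$, since the suffix $a$ would be smaller than the word. And if a
nonempty word $s$ does not end with $a$, then $as<s$, since $as$ has the
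letter $a$ at the first position where $s$ has another letter.

\begin{lemma}[Mass of the atom]
\label{atom}
We have $\Pnt(u=a)=1/q+O(1/n)$.
\end{lemma}

\begin{proof}
If $u=a$, then $v\in\Ly_{n-1}$, because $v$ is smaller than all the other
proper suffixes of $w$. Conversely, if $s\in\Ly_{n-1}$, then $s$ is the
smallest proper suffix of $as$, and $as<s$; so $as$ is a Lyndon word with
$u=a$. Hence $\{u=a\}=a\Ly_{n-1}$ and
$\Pnt(u=a)=\lambda_{n-1}/(q\lambda_n)$. Lemma~\ref{good} gives the result.
\end{proof}

\begin{lemma}[Bound on the other masses]
\label{crude}
Let $g_n(k)=\Pnt(R_n=k,\ u\ne a)$. Then $g_n(k)=O(n^{\varepsilon-1})$,
uniformly in $k$.
\end{lemma}

\begin{proof}
Let $r=\lfloor(1-\varepsilon/2)\log_qn\rfloor$, so that $q^{-r}$ is of
order $n^{\varepsilon/2-1}$. By looking at $\lfloor n/(r+1)\rfloor$
disjoint intervals, we see that the words with no factor $a^{r+1}$ have
$\Pn$-probability at most
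$$\exp\big(-q^{-r-1}\lfloor n/(r+1)\rfloor\big)=O(n^{-2}).$$

Now let $w=uv\in\Ly_n$ contain $a^{r+1}$, with $|v|=k$ and $u\neq a$. At
least two rotations of $w$ begin with $a^r$, hence so do the two smallest,
$uv$ and $vu$. The word $v$ does not end with $a$. Neither does $u$, for
otherwise $av$ would be a proper suffix of $w$ smaller than $v$. Therefore
$u$ and $v$ themselves begin with $a^r$. For a given $k$ this prescribes
$2r$ letters of $w$, so these words have $\Pn$-probability at most
$q^{-2r}=O(n^{\varepsilon-2})$. Add the two bounds and divide by
$\lambda_n\ge1/(2n)$.
\end{proof}

\section{Rotations of the two halves of a word}
\label{halves}

\begin{defi}[Rotation of the halves]
Let $h=\lfloor n/2\rfloor$, $H_1=\{1,\dots,h\}$ and $H_2=\{h+1,\dots,n\}$.
Let $\Gamma$ be the group of the $h(n-h)$ permutations of the positions
that act as a cyclic shift on $H_1$ and as a cyclic shift on $H_2$. For
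$\sigma\in\Gamma$ and $x\in\A^n$, the word $\sigma.x$ is defined by
$(\sigma.x)_{\sigma(i)}=x_i$.
\end{defi}

\begin{exam}
For $n=8$, shifting $H_1$ by one step and $H_2$ by two steps gives
$\sigma.x=x_4x_1x_2x_3\,x_7x_8x_5x_6$.
\end{exam}

\begin{lemma}[Approximate invariance]
\label{invariance}
For every $\sigma\in\Gamma$,
$$\sum_{i,j}\big|\pi(i,j)-\pi(\sigma(i),\sigma(j))\big|\le\frac{36\,\ell}n .$$
\end{lemma}

\begin{proof}
Let $x$ have law $\Pn$; then $y=\sigma.x$ has law $\Pn$ too. We have
$\sigma(i+1)=\sigma(i)+1$ unless $i$ or $\sigma(i)$ belongs to $\{h,n\}$,
which excludes at most four positions. Let $B$ be the set of positions
whose window covers an excluded position, so that $|B|\le4\ell$. For
$i\notin B$, the window of $x$ at $i$ equals the window of $y$ at
$\sigma(i)$.

Let $G$ be the event that $x$ and $y$ are good, $I(x),J(x)\notin B$ and
$I(y),J(y)\notin\sigma(B)$. The set $B$ is not random, so lemma~\ref{good}
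and \eqref{exact} give
$$\Pn(G^c)\le\frac2n+4\cdot\frac{4\ell}n\le\frac{18\,\ell}n .$$
On $G$, the two smallest windows of $x$, as well as those of $y$, are the
two smallest of the common windows just described. Hence
$I(y)=\sigma(I(x))$ and $J(y)=\sigma(J(x))$ on $G$. The events
$$\{I(x)=i,\ J(x)=j\}\qquad\text{and}\qquad
\{I(y)=\sigma(i),\ J(y)=\sigma(j)\}$$
therefore coincide on $G$. Their probabilities are $\pi(i,j)$ and
$\pi(\sigma(i),\sigma(j))$, and each of the two families consists of
disjoint events. So the sum is at most $2\,\Pn(G^c)$.
\end{proof}

\begin{theorem}[Flatness of the law of $R_n$]
\label{flat}
There is a number $c_n=O(1/n)$ such that
$$\sum_{k=1}^{n-1}\min(k,n-k)\,\big|\Pnt(R_n=k)-c_n\big|\le72\,\ell .$$
\end{theorem}

\begin{proof}
Define $c_n$ by letting $\lambda_nc_n$ be the mean of $\pi$ over
$H_2\times H_1$. This mean is at most $1/(h(n-h))$, so $c_n=O(1/n)$. For
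fixed $(i,j)\in H_2\times H_1$, the pair $(\sigma(i),\sigma(j))$ runs once
through $H_2\times H_1$ as $\sigma$ runs through $\Gamma$. Averaging
lemma~\ref{invariance} over $\sigma$, we get by the triangle inequality
$$\sum_{(i,j)\in H_2\times H_1}|\pi(i,j)-\lambda_nc_n|\le\frac{36\,\ell}n .$$
For $1\le k\le n-1$, exactly $\min(k,n-k)$ of these pairs satisfy $i-j=k$,
and for each of them $\pi(i,j)=\lambda_n\Pnt(R_n=k)$ by \eqref{exact}.
Divide by $\lambda_n\ge1/(2n)$.
\end{proof}

\section{Limit law of the standard right factor}
\label{limit}

\begin{proof}[Proof of Theorem~\ref{main}]
If $\min(k,n-k)\ge\sqrt n$, then $g_n(k)=\Pnt(R_n=k)$ and we apply
Theorem~\ref{flat}. There are at most $2\sqrt n$ other values of $k$, and
for these we use lemma~\ref{crude} and $c_n=O(1/n)$. This gives
\begin{equation}
\label{l1}
\sum_{k=1}^{n-1}|g_n(k)-c_n|\le\frac{72\,\ell}{\sqrt n}
+2\sqrt n\cdot O\big(n^{\varepsilon-1}\big)=O\big(n^{\varepsilon-1/2}\big).
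\end{equation}
By lemma~\ref{atom}, $\sum_kg_n(k)=\frac{q-1}q+O(1/n)$, so \eqref{l1}
forces
$$(n-1)\,c_n=\frac{q-1}q+O\big(n^{\varepsilon-1/2}\big).$$
We may therefore replace $c_n$ by $\frac{q-1}q\cdot\frac1{n-1}$ in
\eqref{l1}, keeping the bound $O(n^{\varepsilon-1/2})$. Since
$$\Pnt(R_n=k)=g_n(k)+\Pnt(u=a)\,\mathbf 1_{\{k=n-1\}},$$
a second use of lemma~\ref{atom} proves \eqref{TV}.

Finally, for any continuous function $\varphi$ on $[0,1]$, \eqref{TV}
yields
$$\E\,\varphi\Big(\frac{R_n}n\Big)=\frac1q\,\varphi\Big(\frac{n-1}n\Big)
+\frac{q-1}q\cdot\frac1{n-1}\sum_{k=1}^{n-1}\varphi\Big(\frac kn\Big)+o(1)
\longrightarrow\int\varphi\,d\mu .$$
This is the convergence in distribution, and the choice $\varphi(t)=t^m$
gives the convergence of the moments.
\end{proof}

\section{Generalization to letters with unequal probabilities}
\label{general}

The same proof recovers the extension obtained in \cite{ZC}, again with a
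rate. Let $\A=\{a=a_1<a_2<\cdots\}$ be finite or infinite, and give $a_i$
the probability $p_i$, with $0<p_1<1$. Let $\Pn$ be the product measure on
$\A^n$, and let $\Pnt=\Pn(\,\cdot\mid\Ly_n)$.

\begin{theorem}
In this setting, Theorem~\ref{main} holds with $p_1$ in place of $1/q$ and
$1-p_1$ in place of $(q-1)/q$. The implied constant depends on
$\varepsilon$ and on $(p_i)$.
\end{theorem}

\begin{proof}
The measure $\Pn$ is still invariant under permutations of the positions.
Apart from this invariance, the law of the letters was used in three places
only.

1. In lemma~\ref{good}, let $\beta=\max_ip_i<1$ and take
$\ell=\lceil3\log_{1/\beta}n\rceil$. Given the letters before $x_{d+t}$,
the equality $x_{d+t}=x_t$ has probability at most $\beta$. Two given
windows thus agree with probability at most $\beta^\ell\le n^{-3}$.

2. In lemma~\ref{atom}, we now have
$\Pnt(u=a)=p_1\lambda_{n-1}/\lambda_n=p_1+O(1/n)$.

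3. In lemma~\ref{crude}, take
$r=\lfloor(1-\varepsilon/2)\log_{1/p_1}n\rfloor$, and replace $q^{-r-1}$
and $q^{-2r}$ by $p_1^{r+1}$ and $p_1^{2r}$.

As $\ell$ is still $O(\log n)$, sections~\ref{halves} and~\ref{limit} apply
with $p_1$ in place of $1/q$.
\end{proof}

\begin{thebibliography}{9}

\bibitem{BCN}
F.~Bassino, J.~Cl\'ement, and C.~Nicaud.
\newblock The standard factorization of {L}yndon words: an average point of
view.
\newblock {\em Discrete Math.}, 290:1--25, 2005.

\bibitem{Lothaire}
M.~Lothaire.
\newblock {\em Combinatorics on words}, volume~17 of {\em Encyclopedia of
Mathematics and its Applications}.
\newblock Addison-Wesley, 1983.

\bibitem{MZ}
R.~Marchand and E.~Zohoorian Azad.
\newblock Limit law of the length of the standard right factor of a
{L}yndon word.
\newblock {\em Combin. Probab. Comput.}, 16:417--434, 2007.
\newblock arXiv:math/0407016.

\bibitem{Z}
E.~Zohoorian Azad.
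\newblock Positions of the ranks of factors in certain finite long length
words.
\newblock arXiv:1201.5937, 2012.

\bibitem{ZC}
E.~Zohoorian Azad and P.~Chassaing.
\newblock Asymptotic behavior of some factorizations of random words.
\newblock arXiv:1004.4062, 2010.

\end{thebibliography}
\end{document}
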